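\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand\tr{\operatorname{tr}}
\newcommand\dist{\operatorname{dist}}

\begin{document}

\title[The Aleksandrov problem for $\ell_p^n$]{The Aleksandrov conservative distance problem for $\ell_p^n$ in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$. We prove that in every sufficiently large dimension $n$, a map $\phi\colon\ell_p^n\to\ell_p^n$ which preserves the unit distance is an affine isometry. No continuity, measurability, injectivity or surjectivity is assumed. Thus for each such $p$ the Beckman--Quarles theorem holds for the $p$-norm in all but finitely many dimensions.
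\end{abstract}

\maketitle

\section{Introduction}

A theorem of F. S. Beckman and D. A. Quarles from 1953 states that a map of the Euclidean space $\R^n$, $n\geq2$, into itself is an affine isometry as soon as it sends every pair of points at distance 1 to a pair at distance 1 (see \cite{BeQu}). The Aleksandrov conservative distance problem asks which finite dimensional real normed spaces share this property (see \cite{Al}).

Much of the literature concerns variants with stronger hypotheses, such as two preserved distances \cite{BeBe}, or surjectivity together with preservation in both directions \cite{RaSe}. Progress on the original question has been made in low dimensions. Gy. P. Geh\'er \cite{Ge} gave a positive answer for all planes whose unit circle contains no segment of length greater than 1, and hence for all strictly convex planes (see also \cite{Li}). Recently J. Qi, Q. Liu and Y. Li \cite{QLL} showed that the parallelogram is the only exception in the plane. They also settled the strictly convex three-dimensional spaces without five equidistant points, among them $\ell_p^3$ for $1<p<\infty$. On the other hand, building on work of N. Alon, M. Buci\'c and J. Davies \cite{ABD}, they found counterexamples in every dimension $n\geq4$ whose unit spheres are real analytic and positively curved.

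From dimension four on, therefore, smoothness and strict convexity do not decide the problem, and the answer depends on the particular norm. The $p$-norms are the natural first case, but we have found no solution in the literature for any $\ell_p^n$ with $n\geq4$ and $1<p<\infty$, $p\neq2$. Here we solve the problem for every $1<p<\infty$ in all sufficiently large dimensions. The classical proof glues regular simplices together, and relies on the fact that there are no $n+2$ equidistant points. For $1<p<2$ and for $p>4$ this fact fails in suitable dimensions (see \cite{Sw,Ch,Xi}). We replace the simplices by large product configurations, and study their images by means of rank estimates and Fourier analysis.

\section{Notation and statement of the main result}

Throughout, $1<p<\infty$ and $n\geq2$. We write $E=\ell_p^n$ for $\R^n$ with the norm $\|x\|=(\sum_j|x_j|^p)^{1/p}$, and $S$ for its unit sphere. Norms in Hilbert spaces are denoted by $|\cdot|$, operator norms by $\|\cdot\|$, Hilbert--Schmidt norms by $\|\cdot\|_{\HS}$, and averages by $\Ex$. We put $[m]=\{1,\dots,m\}$.

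\begin{defi}
A map $\phi\colon E\to E$ is called a preserver if
\[
x,y\in E,\ \|x-y\|=1\quad\Longrightarrow\quad\|\phi(x)-\phi(y)\|=1.
\]
It is called $D$-bounded if $\|\phi(x)\|\leq D$ for all $x\in E$.
\end{defi}

Our main result is the following.

\begin{theorem}\label{main_thm}
For every $1<p<\infty$ there is an integer $n_0(p)$ such that for all $n\geq n_0(p)$ every preserver $\phi\colon\ell_p^n\to\ell_p^n$ is an affine isometry.
\end{theorem}

The corresponding statement for $p=\infty$ is false in every dimension, as one sees by taking the integer part of one coordinate.

The proof, given in Section \ref{proof_sec}, has two parts. First we show that if some preserver is not an affine isometry, then there is a $D$-bounded preserver, where $D$ does not depend on $n$. The reduction to bounded range, without a bound on $D$, is due to Qi, Liu and Li \cite[Theorem 3.6]{QLL}. We give a complete proof for $\ell_p^n$, borrowing from their paper the use of idempotent preservers, of limits of translates, and the final midpoint argument.

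The main work is the second part, where we exclude $D$-bounded preservers for fixed $D$ and large $n$. It needs separate arguments for $p\leq2$ and $p>2$. Both use that the kernel $\|x-y\|^p$ is close to one of rank $O(n\log n)$. Approximations of this kind were introduced by N. Alon and P. Pudl\'ak \cite{AlPu} in the study of equilateral sets (see also \cite{GXZ}). For $p>2$ we also exploit a phenomenon known from the theory of uniform embeddings \cite{AMM}: a positive definite function is less sensitive to one long coordinate than to many short ones of the same total norm.

\section{Proof of the main result}\label{proof_sec}

Let $\cM$ be the set of preservers that fix $0$, with the topology of pointwise convergence. We shall use the lemma of R. Ellis \cite{El}: a non-empty compact Hausdorff semigroup whose right multiplications are continuous contains an idempotent. Our first lemma finds a set that no preserver can collapse.

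\begin{lem}\label{core_lem}
\begin{itemize}
\item[(i)] If $\phi$ is a preserver, $k\geq2$ is an integer and $\|x-y\|\leq k$, then $\|\phi(x)-\phi(y)\|\leq k$. In particular,
\begin{equation}\label{lip_eq}
\|\phi(x)-\phi(y)\|\leq\|x-y\|+2\qquad(x,y\in E).
\end{equation}
\item[(ii)] There is $\pi\in\cM$ with $\pi\circ\pi=\pi$ whose range $Y$ has the following property: for every preserver $\phi$ there is a preserver $\psi$ such that $\psi(\phi(y))=y$ for all $y\in Y$.
\item[(iii)] Let $\phi$ be a preserver, $x\in E$ and $w\in Y-Y$. Then $\|\phi(x+w)-\phi(x)\|$ is at least $\|w\|-2$, and it is greater than $2$ if $\|w\|>2$.
\end{itemize}
\end{lem}

\begin{proof}
(i): If $0<\|z\|\leq2$, then $u\mapsto\|z-u\|$ takes the values $|\|z\|-1|\leq1$ and $\|z\|+1$ on the connected set $S$. Hence $z$ is a sum of two unit vectors, and so is $0$. By induction, every vector of norm at most $k$ is a sum of $k$ unit vectors. Now apply the triangle inequality.

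(ii): By \eqref{lip_eq} and Tychonoff's theorem $\cM$ is compact. It is a semigroup under composition, and $\psi\mapsto\psi\circ\phi$ is continuous for every $\phi$. Take a minimal non-empty closed left ideal $\mathcal I$ of $\cM$ and an idempotent $\pi\in\mathcal I$. For $\phi\in\cM$ the set $\cM\circ\phi\circ\pi$ is a closed left ideal contained in $\mathcal I$, so it contains $\pi$. This proves the claim when $\phi(0)=0$, and the general case follows by a translation.

(iii): Write $w=y-y'$ with $y,y'\in Y$. Apply (ii) to $z\mapsto\phi(z+x-y')$, and apply (i) to the resulting $\psi$.
\end{proof}

We continue with the reduction to bounded maps.

\begin{lem}\label{dich_lem}
There is a number $D=D(p)\geq1$ such that for every $n\geq2$, either every preserver of $\ell_p^n$ is an affine isometry, or $\ell_p^n$ has a $D$-bounded preserver.
\end{lem}

\begin{proof}
Let $\pi$ and $Y$ be as in Lemma \ref{core_lem}. Note that $\pi$ is the identity on $Y$, that $0\in Y$, and that every preserver is injective on $Y$.

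\emph{Case 1: $Y$ is bounded.} Every preserver $\sigma\colon E\to Y$ maps $Y$ onto $Y$. Indeed, let $\psi\circ\sigma$ be the identity on $Y$, and put $\tau=\pi\circ\psi$. For $y\in Y$ we have $\tau(\sigma(\tau(y)))=\tau(y)$, and since $\tau$ is injective on $Y$, we get $\sigma(\tau(y))=y$.

Let $\delta\geq1$ be the diameter of $Y$, and let $z$ be the midpoint of two points of $Y$ at distance at least $\delta/2$. By the uniform convexity of $\ell_p$ (see \cite{Cl}), there is $\eta\in(0,1)$ depending only on $p$ such that $\|y-z\|\leq(1-\eta)\delta$ for all $y\in Y$. Given $y_0\in Y$, the preserver $\sigma(x)=\pi(x+y_0-z)$ maps $z$ to $y_0$ and $Y$ onto $Y$. By \eqref{lip_eq}, every point of $Y$ is within $(1-\eta)\delta+2$ of $y_0$. As $y_0$ was arbitrary, $\delta\leq2/\eta$. Thus $\pi$ is $D$-bounded with $D=2/\eta$.

\emph{Case 2: $Y$ is unbounded.} Set
\[
Z=\{u\in S\colon\|\phi(ku)\|\geq k-4\text{ for all }\phi\in\cM,\ k\in\N\}.
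\]
Suppose that $w_i$ lies in the closure of $Y-Y$, that $\|w_i\|\to\infty$, and that $w_i/\|w_i\|\to u$. Then $u\in Z$. To see this we may assume $w_i\in Y-Y$, and then Lemma \ref{core_lem} gives
\[
\|\phi(ku)\|\geq\|\phi(w_i)\|-\|\phi(w_i)-\phi(ku)\|\geq\|w_i\|-\|w_i-ku\|-4\longrightarrow k-4.
\]
In particular $Z\neq\emptyset$. Since $Z$ is invariant under permutations and sign changes of the coordinates, it spans $E$.

For $\psi\in\cM$ put $(T_z\psi)(x)=\psi(x+z)-\psi(z)$. Fix $u\in Z$ and $\psi\in\cM$. Choose functionals $\vartheta_k$ of norm one with $\vartheta_k(\psi(ku))\geq k-4$. The sequence $j\mapsto j-\vartheta_k(\psi(ju))$ is non-decreasing, so a cluster point $\vartheta$ of $(\vartheta_k)$ satisfies $j-\vartheta(\psi(ju))\leq4$ for all $j\in\N$. By \eqref{lip_eq}, for each $x$ the non-decreasing sequence $j-\vartheta(\psi(x+ju))$ is bounded too. By strict convexity, the unit vectors $\psi(x+(j+1)u)-\psi(x+ju)$ therefore converge to the unique $u'\in S$ with $\vartheta(u')=1$. So every cluster point $\tilde\psi$ of $(T_{ju}\psi)_j$ has a constant increment $\tilde\psi(x+u)-\tilde\psi(x)$.

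For fixed $u$, the maps in $\cM$ with a constant increment form a closed set which is invariant under every $T_z$. Applying the last paragraph successively to finitely many vectors of $Z$, and then using compactness, we obtain $\psi$ in the closure of $\{T_z\pi\colon z\in E\}$ with
\begin{equation}\label{incr_eq}
\psi(x+u)=\psi(x)+\psi(u)\qquad(x\in E,\ u\in Z).
\end{equation}
The range of $\psi$ lies in the closure of $Y-Y$.

Let $A$ be the linear map which agrees with $\psi$ on a basis taken from $Z$. Then $\psi-A$ is periodic with respect to a lattice, and hence bounded by \eqref{lip_eq}. It follows that $\|A\|\leq1$ and that $A=\psi$ on $Z$. Moreover $A(Z)\subseteq Z$, because $\phi(kAu)=(\phi\circ\psi)(ku)$ for $u\in Z$ and $\phi\in\cM$. The closure of $\{A^k\colon k\geq1\}$ contains an idempotent $P$. For $u\in Z$ we have $\|u+Pu\|\geq\|P(u+Pu)\|=2\|Pu\|=2$, so $Pu=u$ by strict convexity. Thus $P$ is the identity, and $A$ is invertible. The vectors $w_i=\psi(iA^{-1}u)$ now show that every $u\in S$ belongs to $Z$. By \eqref{incr_eq} we get $\psi=A$, and therefore $Y-Y$ is dense in $E$.

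It follows that every preserver $\phi$ is injective. Indeed, if $w\neq0$, then by density there is $w'\in Y-Y$ with $\|w'\|>2$ and $\|w'-w\|<2$. By Lemma \ref{core_lem},
\[
\|\phi(x+w')-\phi(x)\|>2\geq\|\phi(x+w')-\phi(x+w)\|,
\]
so $\phi(x+w)\neq\phi(x)$. In particular the idempotent $\pi$ is the identity, and $Y=E$. Hence every preserver $\phi$ has a left inverse which is an injective preserver. So $\phi$ is bijective and $\phi^{-1}$ is a preserver.

By Lemma \ref{core_lem} (i), $\phi$ maps the closed ball of radius 2 about any point onto the one about its image. If $\|h\|=2$, then the balls about $x\pm h$ meet only in $x$. So the balls about $\phi(x\pm h)$ meet only in $\phi(x)$, which by symmetry is the midpoint of their centres. Therefore $\phi(x+kh)=\phi(x)+k(\phi(x+h)-\phi(x))$ for all $k\in\N$, and by \eqref{lip_eq} the increment $\phi(x+h)-\phi(x)$ does not depend on $x$. The vectors $h$ generate the additive group $E$. Thus $\phi-\phi(0)$ is additive and bounded on the unit ball, so it is linear. Since it maps $S$ into $S$, it is an isometry.
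\end{proof}

From now on $D\geq1$ is fixed. The letters $C$ and $c$, and the constants implied by $O(\cdot)$, stand for positive numbers that depend only on $p$ and $D$. Let $q$ be the largest integer smaller than $p/2$, and put
\[
\kappa_l(t)=\frac{(-1)^l}{l!}\,\frac{d^l}{dt^l}|t|^p\qquad(0\leq l\leq q).
\]
Thus $\kappa_0(t)=|t|^p$ and $|\kappa_l(t)|\leq C|t|^{p-l}$. The first part of the next lemma is a form of the classical conditional definiteness of $|s-t|^p$; for $p\leq2$ it is due to I. J. Schoenberg \cite{Sc}.

\begin{lem}\label{kernel_lem}
\begin{itemize}
\item[(i)] There are a real Hilbert space $H$ and a map $\Phi\colon\R\to H$ with $|\Phi(s)|^2\leq C|s|^p$ and
\begin{equation}\label{kernel_eq}
|s-t|^p=(-1)^{q+1}\langle\Phi(s),\Phi(t)\rangle+\sum_{l=0}^q\big(s^l\kappa_l(t)+t^l\kappa_l(s)\big).
\end{equation}
\item[(ii)] For $x\in E$ write $\Phi(x)=(\Phi(x_1),\dots,\Phi(x_n))\in H^n$. For every $\varepsilon>0$ there is a subspace $W\subseteq H^n$ of dimension at most $C_\varepsilon n\log n$ such that $\dist(\Phi(x),W)^2\leq\varepsilon$ whenever $\|x\|\leq D$. Here $C_\varepsilon$ depends only on $\varepsilon$, $p$ and $D$.
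\end{itemize}
\end{lem}

\begin{proof}
(i): If $p=2q+2$, then \eqref{kernel_eq} is the binomial theorem, with $\Phi(s)=\binom{p}{q+1}^{1/2}s^{q+1}$. Suppose that $2q<p<2q+2$. The function
\[
Q(x)=\cos x-\sum_{l=0}^q\frac{(-1)^lx^{2l}}{(2l)!}
\]
has the constant sign $(-1)^{q+1}$, and $|Q^{(l)}(x)|\leq C\min(|x|^{2q+2-l},|x|^{2q-l})$ for $0\leq l\leq2q$. Hence for some $c_p>0$ we have
\[
(-1)^{q+1}|s-t|^p=c_p\int_0^\infty Q(\xi(s-t))\,\xi^{-1-p}\,d\xi,
\]
and we may differentiate $2q$ times under the integral sign.

Let $\mathcal T_s$ and $\mathcal T_t$ take the Taylor polynomial of degree $q$ at $0$ in the indicated variable. We apply $(I-\mathcal T_s)(I-\mathcal T_t)$ to both sides. On the left, $\mathcal T_s|s-t|^p=\sum_ls^l\kappa_l(t)$, and $\mathcal T_s\mathcal T_t|s-t|^p=0$ because $p>2q$. On the right, the polynomial part of $Q$ is annihilated. The cosine becomes the real part of $e(\xi s)\overline{e(\xi t)}$, where $e(x)=e^{ix}-\sum_{l\leq q}(ix)^l/l!$. Since $|e(x)|\leq C\min(|x|^{q+1},|x|^q)$, the function $\Phi(s)\colon\xi\mapsto e(\xi s)$ belongs to the complex space $L^2((0,\infty),c_p\xi^{-1-p}d\xi)$. Regarding this as a real Hilbert space, we obtain \eqref{kernel_eq}. The bound on $|\Phi(s)|$ follows by setting $s=t$.

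(ii): By \eqref{kernel_eq}, the kernel $\langle\Phi(s),\Phi(t)\rangle$ is continuous and positively homogeneous of degree $p$. So there is $\eta>0$ such that $|\Phi(s)-\Phi(t)|^2\leq\varepsilon|s|^p/(2D^p)$ whenever $1\leq t/s\leq1+\eta$. Also $|\Phi(s)|^2\leq\varepsilon/(2n)$ for $|s|\leq s_0:=c(\varepsilon/n)^{1/p}$. Let $W_0\subseteq H$ be spanned by the vectors $\Phi(\pm D(1+\eta)^{-j})$, where $j\geq0$ and $D(1+\eta)^{-j}\geq s_0$. Summing over the coordinates shows that $W=W_0^n$ has the required properties.
\end{proof}

We first treat $p\leq2$. We consider a grid in $E$ with $d$ directions, and show that in any low-dimensional image these directions give $d$ almost orthogonal components.

\begin{lem}\label{small_lem}
If $p\leq2$ and $n$ is large enough in terms of $p$ and $D$, then $\ell_p^n$ has no $D$-bounded preserver.
\end{lem}

\begin{proof}
Assume that a $D$-bounded preserver $\phi$ exists for infinitely many $n$. The symbol $o(1)$ refers to $n\to\infty$ along these dimensions. Let $d$ be the least even integer greater than $4D^p$, and put $m=\lfloor n/d\rfloor$ and $\Omega=[m]^d$. Choose distinct standard basis vectors $e_{r,i}$ of $E$, for $r\in[d]$ and $i\in[m]$, and define
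\[
x_\omega=4^{-1/p}\sum_{r=1}^de_{r,\omega_r},\qquad f(\omega)=\frac1{\sqrt2}\Phi(\phi(x_\omega))\in\cH:=H^n\qquad(\omega\in\Omega).
\]
Here $q=0$, so \eqref{kernel_eq} gives $|\Phi(x)|^2=2\|x\|^p$ and $|\Phi(x)-\Phi(y)|^2=2\|x-y\|^p$. Consequently $|f(\omega)|^2\leq D^p$, and
\begin{equation}\label{grid_eq}
|f(\omega)-f(\omega')|=1\quad\text{if $\omega$ and $\omega'$ differ in exactly two places.}
\end{equation}
We regard $f$ as an element of $L^2(\Omega;\cH)$ with respect to the uniform probability measure, and denote the norm of this space by $\|\cdot\|_2$.

An $r$-line is a set of $m$ points of $\Omega$ that agree outside the place $r$. Put $\rho=2D^{p/2}$ and $K=\rho^2m^{1/8}$. We call a function $a\colon\Omega\to\cH$
\begin{itemize}
\item \emph{$r$-spread}, if $\big|\sum_{\omega\in\Lambda}\gamma_\omega a(\omega)\big|\leq K\big(\sum\gamma_\omega^2\big)^{1/2}$ for every $r$-line $\Lambda$ and all real numbers $\gamma_\omega$;
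\item \emph{$r$-thin}, if on each $r$-line it can be written as $a(\omega)=Bw(\omega)$, where $|w(\omega)|\leq\rho$ and $B$ is an operator on $\cH$, depending on the line, with $\|B\|_{\HS}\leq K$.
\end{itemize}
If $a$ is $r$-spread and $b=Bw$ on an $r$-line $\Lambda$, then $\sum_{\omega\in\Lambda}|B^*a(\omega)|^2\leq K^2\|B\|_{\HS}^2$. So the Cauchy--Schwarz inequality on each line gives
\begin{equation}\label{orth_eq}
|\langle a,b\rangle|\leq\rho K^2m^{-1/2}=o(1)\quad\text{if $a$ is $r$-spread and $b$ is $r$-thin.}
\end{equation}

Let $r\neq s$, and let $f_{rs}$ be the average of $f$ over the places $r$ and $s$. This function is constant on $r$-lines and bounded by $\rho$, so it is $r$-thin (take $B$ to be a projection of rank one). We claim that
\begin{equation}\label{dec_eq}
\|f-f_{rs}\|_2^2=\tfrac12+o(1),\qquad\|f-f_{rs}-a_{rs}-a_{sr}\|_2=o(1),
\end{equation}
where $a_{rs}$ is $r$-spread and $s$-thin, while $a_{sr}$ is $s$-spread and $r$-thin.

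To prove this, fix all places other than $r$ and $s$. We obtain a plane $\Pi$ of $m^2$ points, which we equip with the uniform probability measure. The estimates below are uniform over all such planes. On $\Pi$ the function $u=f-f_{rs}$ has mean zero and satisfies $|u|\leq\rho$. Averaging \eqref{grid_eq} over $\omega'\in\Pi$, we get $|u(\omega)|^2+\Ex|u|^2=1+O(1/m)$ for each $\omega\in\Pi$. Hence $|u(\omega)|^2=\frac12+O(1/m)$, which gives the first part of \eqref{dec_eq}. Using \eqref{grid_eq} again, we see that
\[
G_\omega(\omega'):=\langle u(\omega),u(\omega')\rangle=O(1/m)
\]
if $\omega,\omega'\in\Pi$ differ in both places. Denote the $r$-line through $\omega$ by $\Lambda_r(\omega)$. Then
\begin{equation}\label{cross_eq}
G_\omega=G_\omega1_{\Lambda_s(\omega)}+G_\omega1_{\Lambda_r(\omega)}+G^0_\omega,\qquad|G^0_\omega|_{L^2(\Pi)}=O(1/m),
\end{equation}
since the single point $\omega$ has measure $m^{-2}$.

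Define $T\colon L^2(\Pi)\to\cH$ by $T\gamma=\Ex(\gamma u)$, and put
\[
\Sigma=TT^*,\qquad\lambda=m^{-5/4},\qquad U=(\Sigma+\lambda)^{-1}T.
\]
Then $\|U\|\leq\lambda^{-1/2}=m^{5/8}$. Since $\Sigma u(\omega)=TG_\omega$, we have
\begin{equation}\label{res_eq}
u(\omega)=\lambda(\Sigma+\lambda)^{-1}u(\omega)+UG_\omega.
\end{equation}
Let $\mu_1\geq\mu_2\geq\dots$ be the eigenvalues of the covariance operator $\Sigma$. Fix $\varepsilon>0$, take $W$ from Lemma \ref{kernel_lem}, and put $R=\dim W$. Then $\sum_{i>R}\mu_i\leq\Ex\dist(u,W)^2\leq\varepsilon$. So the mean square of the first term on the right of \eqref{res_eq} is
\[
\sum_i\frac{\lambda^2\mu_i}{(\mu_i+\lambda)^2}\leq\sum_i\min(\mu_i,\lambda)\leq R\lambda+\varepsilon=\varepsilon+o(1).
\]
As $\varepsilon$ is arbitrary, it is $o(1)$. Also $|UG_\omega^0|=O(m^{-3/8})$. By \eqref{cross_eq} and \eqref{res_eq}, the second part of \eqref{dec_eq} holds with
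\[
a_{rs}(\omega)=U\big(G_\omega1_{\Lambda_s(\omega)}\big),\qquad a_{sr}(\omega)=U\big(G_\omega1_{\Lambda_r(\omega)}\big).
\]

When $\omega$ runs through an $r$-line, the functions $G_\omega1_{\Lambda_s(\omega)}$ have disjoint supports and norms at most $\rho^2m^{-1/2}$. Thus $a_{rs}$ is $r$-spread. On an $s$-line $\Lambda$ we have $a_{rs}(\omega)=Bu(\omega)$, where $Bh=U(\langle h,u(\cdot)\rangle1_\Lambda)$, and $\|B\|_{\HS}\leq\|U\|\rho m^{-1/2}\leq K$. Thus $a_{rs}$ is $s$-thin. The same argument applies to $a_{sr}$, and the claim is proved.

By \eqref{orth_eq} and \eqref{dec_eq},
\[
\langle a_{rs},a_{sr}\rangle=o(1),\qquad\|a_{rs}\|_2^2+\|a_{sr}\|_2^2=\tfrac12+o(1).
\]
Moreover, $\langle f,a\rangle=\langle a_{rs},a\rangle+o(1)$ for every $r$-spread function $a$ with $\|a\|_2=O(1)$ and every $s\neq r$. Taking $a=a_{rs}$ and $a=a_{rs'}$, we infer that $\|a_{rs}-a_{rs'}\|_2=o(1)$ for $s,s'\neq r$. For each $r$ let $a_r$ be one of the functions $a_{rs}$. Then for $r\neq s$ we have
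\[
\langle a_r,a_s\rangle=o(1),\qquad\langle f,a_r\rangle=\|a_r\|_2^2+o(1),\qquad\|a_r\|_2^2+\|a_s\|_2^2=\tfrac12+o(1).
\]
Therefore
\[
0\leq\Big\|f-\sum_{r=1}^da_r\Big\|_2^2=\|f\|_2^2-\sum_{r=1}^d\|a_r\|_2^2+o(1)\leq D^p-\frac d4+o(1),
\]
which contradicts the choice of $d$.
\end{proof}

For $p>2$ we average over translations. By a character we mean an arbitrary, possibly discontinuous, homomorphism $\chi$ from $E$ to the circle group. For a finitely supported function $\nu\colon E\to\R$ we write $\widehat\nu(\chi)=\sum_v\nu(v)\chi(v)$.

\begin{lem}\label{mean_lem}
Let $p>2$, and suppose that $E$ has a $D$-bounded preserver. Then there is a function $g\colon E\to[0,C]$ which vanishes on $S$ and has the following properties.
\begin{itemize}
\item[(i)] For every finitely supported $\nu\colon E\to\R$,
\[
\Big|\sum_v\nu(v)g(v)\Big|\leq\Gamma\sup_\chi|\widehat\nu(\chi)|,\qquad\text{where }\Gamma=Cn^{1-2/p}.
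\]
\item[(ii)] If $V$ and $V'$ are independent and uniformly distributed on the same finite subset of $E$, then $\Ex g(V-V')\geq c/(n\log n)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\phi$ be the preserver, and put $F(x,y)=\|x-y\|^p-1$. The abelian group $E$ has a translation invariant mean $\mathfrak m$ on all bounded functions. Define
\[
g(v)=\mathfrak m_x\big[F(\phi(x),\phi(x+v))^2\big].
\]
Clearly $0\leq g\leq C$, and $g=0$ on $S$.

(i): Let $\|x\|,\|y\|\leq D$. Summing \eqref{kernel_eq} over the coordinates, we write $F(x,y)$ as a sum of boundedly many inner products of a vector depending on $x$ and a vector depending on $y$. In the term containing $\Phi$, in the terms with $l=0$ and in the constant term, both vectors are bounded by $C$. For $1\leq l\leq q$ we have $2l\leq p\leq2(p-l)$, and hence
\[
\Big(\sum_j|x_j|^{2l}\Big)^{1/2}\leq Cn^{1/2-l/p},\qquad\Big(\sum_j\kappa_l(y_j)^2\Big)^{1/2}\leq C.
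\]
Rescale the two vectors in each term so that they have the same bound, form direct sums, and then take tensor squares. This gives Hilbert space valued maps $A$ and $B$ with
\[
F(x,y)^2=\langle A(x),B(y)\rangle,\qquad|A(x)|^2,\ |B(y)|^2\leq\Gamma.
\]
Equip the bounded vector valued functions on $E$ with the semi-inner product $\mathfrak m\langle\cdot,\cdot\rangle$. The translations act as commuting unitary operators $U_v$ on the associated complex Hilbert space, and $g(v)=\langle A\circ\phi,U_v(B\circ\phi)\rangle$. By the spectral theorem, $\|\sum_v\nu(v)U_v\|\leq\sup_\chi|\widehat\nu(\chi)|$. This proves (i).

(ii): By the invariance of $\mathfrak m$, it is enough to prove that for any points $y_1,\dots,y_N$ of norm at most $D$, not necessarily distinct, the matrix $\mathbf F=(F(y_i,y_j))$ satisfies $\|\mathbf F\|_{\HS}^2\geq cN^2/(n\log n)$. Take $W$ from Lemma \ref{kernel_lem} with $\varepsilon=1/2$. Let $\mathbf G$ be the Gram matrix of the components of the vectors $\Phi(y_i)$ orthogonal to $W$. It is positive semidefinite with trace at most $N/2$. By \eqref{kernel_eq}, the symmetric matrix $\mathbf F-(-1)^{q+1}\mathbf G$ has rank
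\[
R\leq\dim W+2(q+1)n+1\leq Cn\log n.
\]
If $P$ is the orthogonal projection onto its range, then
\[
N=|\tr\mathbf F|\leq|\tr P\mathbf F|+\tr((I-P)\mathbf G)\leq\sqrt R\,\|\mathbf F\|_{\HS}+N/2,
\]
and the assertion follows.
\end{proof}

It remains to show that no such function exists in high dimensions. A non-negative function that vanishes on $S$ should be quadratically small near $S$. We estimate the coefficient by trading many short coordinates for a few long ones, and find that it is too small for property (ii).

\begin{lem}\label{large_lem}
If $p>2$ and $n$ is large enough in terms of $p$ and $D$, then $\ell_p^n$ has no $D$-bounded preserver.
\end{lem}

\begin{proof}
Suppose that there is one, and let $g$ be the function of Lemma \ref{mean_lem}. Set
\[
N=\lfloor n/6\rfloor,\qquad k=\lfloor2N/3\rfloor,\qquad M=\lfloor N^{3/4}\rfloor,\qquad L=\lceil M^{1/p}\rceil.
\]
Define $a,a'>0$ by
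\[
2(2La)^p=M/k,\qquad2a^p+2(a')^p=1/k.
\]
This is possible because $(2L)^p>M$. Choose $N$ disjoint blocks of six coordinates, and denote the standard basis vectors in the block $r$ by $e_{r,i}$ and $e'_{r,i}$, where $i\in[3]$. A \emph{short step} and a \emph{long step} in the block $r$ are the random vectors
\[
a(e_{r,i}-e_{r,i'})\pm a'(e'_{r,i}-e'_{r,i'})\qquad\text{and}\qquad2La(e_{r,i}-e_{r,i'}),
\]
respectively. Here the ordered pair $i\neq i'$ and the sign are chosen uniformly and independently.

For $j+l\leq N$, choose disjoint sets of $j$ and $l$ blocks uniformly at random. Let $V_{j,l}$ be the sum of independent short steps in the blocks of the first set and long steps in those of the second. Then $\|V_{j,l}\|^p=(j+Ml)/k$ always. Put $h(j,l)=\Ex g(V_{j,l})$ and $h(j)=h(j,0)$. We have
\begin{equation}\label{zero_eq}
0\leq h(j,l)\leq C,\qquad h(j,l)=0\quad\text{if }j+Ml=k.
\end{equation}

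Fix a character $\chi$, and let $\alpha_r$ and $\beta_r$ be its mean values on a short and on a long step in the block $r$. Let $\theta$ and $\theta'$ be arguments of $\chi(a(e_{r,i}-e_{r,i'}))$ and $\chi(a'(e'_{r,i}-e'_{r,i'}))$. Averaging over $i\neq i'$, we have
\[
\alpha_r=\Ex\cos\theta\cos\theta',\qquad\beta_r=\Ex\cos2L\theta.
\]
Moreover $\alpha_r\geq-1/2$, since $(1+2\alpha_r)/3$ is the mean of $\big|\frac13\sum_i\chi(ae_{r,i}\pm a'e'_{r,i})\big|^2$ over the two signs. Put $\delta_r=1-|\alpha_r|$. Then $\delta_r\geq\Ex(1-|\cos\theta|)\geq\frac12\Ex\sin^2\theta$. Using $|\sin L\theta|\leq L|\sin\theta|$, we obtain
\begin{equation}\label{step_eq}
|1-\alpha_r|\leq3\delta_r,\qquad|1-\beta_r|=2\,\Ex\sin^2L\theta\leq4L^2\delta_r.
\end{equation}
If $J$ and $J'$ are disjoint uniformly random sets of $j$ and $b$ blocks, then
\begin{equation}\label{exch_eq}
\Ex\prod_{r\in J}|\alpha_r|\prod_{r\in J'}\delta_r\leq\binom{j+b}{b}^{-1}.
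\end{equation}
Indeed, condition on $J\cup J'$. The products belonging to all partitions of this set into two parts are non-negative, and their sum is $\prod(|\alpha_r|+\delta_r)=1$.

We apply Lemma \ref{mean_lem} (i) twice. Let $\Delta h(j)=h(j+1)-h(j)$. The number $\Delta^{12}h(j)$ has the form $\sum_v\nu(v)g(v)$, where
\[
\widehat\nu(\chi)=\Ex\prod_{r\in J}\alpha_r\prod_{r\in J'}(\alpha_r-1),\qquad|J|=j,\quad|J'|=12.
\]
So \eqref{step_eq} and \eqref{exch_eq} give
\begin{equation}\label{smooth_eq}
|\Delta^{12}h(j)|\leq C\Gamma n^{-12}\qquad(N/2\leq j\leq N-12).
\end{equation}

Next, let $1\leq l\leq11$ and $j=k-lM$. For large $n$ we have $j\geq N/2$, and by \eqref{zero_eq},
\[
h(j)\leq h(j,0)-2h(j,l)+h(j,2l).
\]
The right side has the form $\sum_v\nu(v)g(v)$, where
\[
\widehat\nu(\chi)=\Ex\prod_{r\in J}\alpha_r\Big(1-\prod_{r\in J_1}\beta_r\Big)\Big(1-\prod_{r\in J_2}\beta_r\Big),
\]
and $J,J_1,J_2$ are disjoint random sets of $j$, $l$ and $l$ blocks. We use $|1-\prod\beta_r|\leq\sum|1-\beta_r|$, then \eqref{step_eq}, and then \eqref{exch_eq} with $b=2$. This yields $|\widehat\nu(\chi)|\leq CL^4n^{-2}$. Since $L^4\leq Cn^{3/p}$ and $h(k)=0$, we conclude that
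\begin{equation}\label{nodes_eq}
0\leq h(k-lM)\leq Cn^{-1+1/p}\qquad(0\leq l\leq11).
\end{equation}

Let $P$ be the polynomial of degree at most 11 which agrees with $h$ at $k,k+1,\dots,k+11$. Then $\Delta^{12}(h-P)=\Delta^{12}h$. Summing \eqref{smooth_eq} twelve times, we get
\[
|h(j)-P(j)|\leq C\Gamma(M/n)^{12}\leq Cn^{-2}\qquad(|j-k|\leq11M).
\]
By \eqref{nodes_eq}, the polynomial $s\mapsto P(k+sM)$ is $O(n^{-1+1/p})$ at the twelve points $s=0,-1,\dots,-11$. By Lagrange interpolation, its second derivative obeys the same bound on $[-1,1]$. As $h\geq0$ and $h(k)=0$, for integers $|i|\leq M$ we obtain
\begin{equation}\label{quad_eq}
h(k+i)\leq h(k+i)+h(k-i)-2h(k)\leq Cn^{-1+1/p}\frac{i^2}{M^2}+Cn^{-2}.
\end{equation}

Finally, choose independent uniform signs $\epsilon_1,\dots,\epsilon_N$. Given these, let $V$ and $V'$ be independent and uniformly distributed on the set
\[
\Big\{\sum_{r=1}^N\big(ae_{r,\omega_r}+\epsilon_ra'e'_{r,\omega_r}\big)\colon\omega\in[3]^N\Big\}.
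\]
In each block, independently, $V-V'$ is a short step with probability $2/3$, and is zero otherwise. Thus $\Ex g(V-V')=\Ex h(X)$, where $X$ is binomially distributed with parameters $N$ and $2/3$. We have $\Ex(X-k)^2\leq Cn$, and by Hoeffding's inequality the probability of $|X-k|>M$ is at most $Ce^{-c\sqrt n}$. We apply Lemma \ref{mean_lem} (ii) for each choice of the signs, and combine it with \eqref{quad_eq} and $M^2\geq cn^{3/2}$. The result is
\[
\frac{c}{n\log n}\leq\Ex h(X)\leq Cn^{-3/2+1/p}+Cn^{-2}+Ce^{-c\sqrt n}.
\]
Since $1/p<1/2$, this is impossible for large $n$.
\end{proof}

The theorem now follows by putting the two parts together.

\begin{proof}[Proof of Theorem \ref{main_thm}]
Let $D=D(p)$ be the number given by Lemma \ref{dich_lem}. By Lemma \ref{small_lem} if $p\leq2$, and by Lemma \ref{large_lem} if $p>2$, there is $n_0(p)$ such that $\ell_p^n$ has no $D$-bounded preserver for $n\geq n_0(p)$. For these $n$, Lemma \ref{dich_lem} shows that every preserver is an affine isometry.
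\end{proof}

We have not tried to optimize $n_0(p)$, and our argument does not decide the dimensions $4\leq n<n_0(p)$. Nor does it cover $\ell_1^n$: the proof of Lemma \ref{small_lem} remains valid for $p=1$, but Lemma \ref{dich_lem} depends on uniform convexity. It would be interesting to know whether the conclusion of Theorem \ref{main_thm} holds for all $1\leq p<\infty$ and all $n\geq3$.

\end{document}
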